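\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\usepackage{indentfirst}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\epsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Flip}{\mathsf{Flip}}
\newcommand{\obits}{\{-1,1\}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Quasipolynomial Trace Reconstruction over\\ General Synchronization Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

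\begin{document}

\maketitle

\begin{abstract}
Cheraghchi, Downs, Ribeiro, and Veliche showed that $\exp(O(n^{1/3}))$ traces suffice for mean-based trace reconstruction over an oblivious synchronization channel with sub-exponential output length, unless mean-based reconstruction is impossible.
Quasipolynomial bounds have since been obtained for the deletion channel.
We prove a dichotomy for all binary memoryless synchronization channels, oblivious or not, whose output length $M$ satisfies $\E[e^{c\sqrt M}]<\infty$ for some $c>0$: either the two-bit inputs $(1,-1)$ and $(-1,1)$ have the same trace distribution, or $\exp(\log^{O(1)}n)$ traces suffice to reconstruct every $n$-bit string.
The square root is optimal, since with any smaller power there are channels over which every algorithm needs $\exp(n^{1/3-\eps})$ traces.
For mean-based reconstruction over oblivious channels, we show that $\exp(O(n^{1/(1+\alpha)}))$ traces suffice when $\E[M^\alpha]<\infty$ and $0<\alpha\leq 2$, and that no algorithm achieves a smaller exponent on this class.
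\end{abstract}

\section{Introduction}\label{sec:intro}

A memoryless synchronization channel replaces each bit of a string $x\in\obits^n$ by an independent random word and concatenates these words without marking their boundaries.
The result is a \emph{trace} of $x$.
Worst-case trace reconstruction asks how many independent traces are needed to recover an arbitrary $x$ with high probability.
The problem goes back to Levenshtein~\cite{Lev01}, and it has mostly been studied over the \emph{deletion channel}, following Batu, Kannan, Khanna, and McGregor~\cite{BKKM04}.

The first non-trivial worst-case algorithm for a constant deletion probability~\cite{HMPW08} was \emph{mean-based}.
Such an algorithm pads the traces with zeros and uses only estimates of the \emph{mean trace} $\mu_x=(\mu_{x,1},\mu_{x,2},\dots)$, the vector of expected values of the coordinates.
Its cost is governed by $\min_{x\neq x'}\|\mu_x-\mu_{x'}\|_1$.
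De, O'Donnell, and Servedio~\cite{DOS17} and Nazarov and Peres~\cite{NP17} showed that this cost is $\exp(\Theta(n^{1/3}))$ for the deletion channel.
Cheraghchi, Downs, Ribeiro, and Veliche~\cite{CDRV22} extended the upper bound to every \emph{oblivious} channel with sub-exponential output length over which mean-based reconstruction is possible.
They asked whether their theorem extends in some form to all non-trivial channels in Dobrushin's model~\cite{Dob67}, whether mean-based lower bounds hold in general, and whether the tail assumption is needed.

For the deletion channel much more is now known.
Burudgunte, Valiant, and Wang~\cite{BVW26} proved that quasipolynomially many traces suffice, using statistics of many trace coordinates at once.
Their argument relies on the structure of that channel, for instance to simulate several independent traces from one.
This leads to the question: \emph{Over which synchronization channels do quasipolynomially many traces suffice?}

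We show that, under a tail condition weaker than that of~\cite{CDRV22}, they suffice whenever reconstruction is possible at all, and that this can be decided by looking at two inputs of length two.
We also show that the exponent in the tail condition is sharp, and we determine what happens to the theorem of~\cite{CDRV22} for heavier tails.

\subsection{Related Work}

Chase~\cite{C21} proved the bound $\exp(\widetilde O(n^{1/5}))$ for the deletion channel, and Rubinstein~\cite{Rub23} extended it to geometric insertions combined with deletions.
Hartung, Holden, and Peres~\cite{HHP18} treated symbol-dependent deletion probabilities, which give a non-oblivious channel.
After~\cite{BVW26}, preprints of OpenAI lowered the bound for the deletion channel to $\exp(O(\log^3 n\,(\log\log n)^6))$~\cite{OAI26a}, gave a quasipolynomial-time decoder~\cite{OAI26b}, and proved the lower bound $n^{\Omega(\log\log n)}$~\cite{OAI26c}.
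To our knowledge, the best earlier bounds are those of~\cite{Rub23} for geometric insertions and deletions and of~\cite{CDRV22} for general oblivious channels, and no bound was known for Dobrushin's model as a whole.

Section~\ref{sec:sep} follows the strategy of~\cite{BVW26,OAI26a}.
Zooming out from the first disagreement in $O(\log\log n)$ steps, with a test on Fourier phases at each step, is the idea of~\cite{BVW26}.
Running this induction on generating functions of the input, anchored at the latest position, with Gaussian windows and products of up to four factors, appears in~\cite{OAI26a}.
We need a version in which the two letters have different real lengths, so we give a full proof.
The main new ingredients are the passage from the input to an arbitrary channel in Section~\ref{sec:transfer} and the channels of Section~\ref{sec:necessary}.
Our criterion for reconstruction is motivated by Cohn's theorem that two non-commuting elements of a free algebra generate a free subalgebra~\cite{Coh85}, although we do not use that theorem.

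\subsection{Notation}

We write $[n]=\{1,\dots,n\}$ and $\ii=\sqrt{-1}$, and we abbreviate the bits $\pm1$ to $\pm$ in subscripts.
The unit point mass at $t$ is $\delta_t$.
For a finitely supported complex measure $a$ on $\R$, its mass at $t$ is $a(t)$, and $\|a\|=\sum_t|a(t)|$.
The positive constants $c,C$ may change from line to line.
Unless they are called absolute, constants (including implied ones) may depend on the channel and on other fixed parameters, but never on $n$ or on the input strings.
We assume throughout that $n$ is large.

\subsection{Channel Model}\label{sec:channel}

A \emph{channel} $\Ch$ is a pair of random finite words $Y_+,Y_-$ over $\obits$, possibly empty.
On input $x$ it outputs the concatenation $\Tr(x)$ of independent copies of $Y_{x_1},\dots,Y_{x_n}$.
This is Dobrushin's discrete memoryless synchronization channel with binary input.
Any finite output alphabet reduces to this case by a fixed-length encoding.
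The channel is known to the algorithm.
We let $M_b$ be the length of $Y_b$, and we set $m_b=\E[M_b]$ and $g_b(z)=\E[z^{M_b}]$.
The total variation distance between $\Tr(x)$ and $\Tr(x')$ is $\Delta(x,x')$.

We call $\Ch$ \emph{commutative} if $\Tr(1,-1)$ and $\Tr(-1,1)$ have the same distribution.
The law of $\Tr(x)$ then depends only on the number of ones in $x$.
A non-commutative channel has $m_+,m_->0$, since the empty word commutes with every word.

The channel is \emph{oblivious} if $M_+$ and $M_-$ have a common distribution $M$, whose generating function we call $g$.
This is the class of~\cite{CDRV22}.
Indeed, such $Y_+$ and $Y_-$ can be coupled to have equal length, and then each output position replicates the input (the set $\Rep$), flips it (the set $\Flip$), or is constant.
For an oblivious channel we define, with words padded by zeros,
\[
h(z)=\frac12\sum_{j\geq1}\big(\E[Y_{+,j}]-\E[Y_{-,j}]\big)z^{j-1}=\sum_{j\geq 1}\big(\Pr[j\in\Rep]-\Pr[j\in\Flip]\big)z^{j-1}.
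\]
The main theorem of~\cite{CDRV22} says that $\exp(O(n^{1/3}))$ traces suffice for mean-based reconstruction if $M$ is sub-exponential and $h\not\equiv0$, and that mean-based reconstruction is impossible if $h\equiv 0$.

\subsection{Our Contributions}

Our main theorem lowers the bound to a quasipolynomial one, drops the assumptions of obliviousness and $h\not\equiv0$, and weakens the tail assumption.

\begin{thm}\label{thm:main}
There is an absolute constant $C_*$ with the following property.
Let $\Ch$ be a channel such that
\begin{equation}\label{eq:tail}
\E\big[e^{c\sqrt{M_+}}\big]+\E\big[e^{c\sqrt{M_-}}\big]<\infty\quad\text{for some }c>0.
\end{equation}
If $\Ch$ is not commutative, then $\exp(O(\log^{C_*}n))$ traces suffice to reconstruct every $x\in\obits^n$ with success probability $1-e^{-\Omega(n)}$.
If $\Ch$ is commutative, then reconstruction is impossible.
An oblivious channel is commutative only if $Y_+$ and $Y_-$ have the same distribution.
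\end{thm}

By~\cite{OAI26c}, the bound cannot be made polynomial.
We do not optimize $C_*$, and for the deletion channel itself the exponent in~\cite{OAI26a} is smaller.
We make no claim about running time.

The algorithm behind Theorem~\ref{thm:main} is not mean-based, and part (ii) of the next theorem shows that it cannot be.
Part (i) shows that finite variance is enough for the conclusion of~\cite{CDRV22}.

\begin{thm}\label{thm:mean}
Let $\Ch$ be an oblivious channel with $h\not\equiv0$.
\begin{enumerate}[(i)]
\item If $\E[M^\alpha]<\infty$ for some $\alpha\in(0,2]$, then $\exp(O(n^{1/(1+\alpha)}))$ traces suffice for mean-based reconstruction with success probability $1-e^{-\Omega(n)}$.
\item If $\E[M^2]<\infty$ and $M$ is not constant, then some distinct $x,x'\in\obits^n$ satisfy $\|\mu_x-\mu_{x'}\|_1\leq\exp(-\Omega(n^{1/3}))$.
\end{enumerate}
\end{thm}

Finally, the exponent $1/2$ in~\eqref{eq:tail} and the exponent $1/(1+\alpha)$ in Theorem~\ref{thm:mean} are optimal, even among all algorithms.

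\begin{thm}\label{thm:lower}
Fix $\eps>0$, $\beta\in(0,1/2)$, and $\alpha\in(0,2]$. There are oblivious channels with $h\not\equiv0$ such that, respectively,
\begin{enumerate}[(i)]
\item $\E[e^{M^\beta}]<\infty$, and every algorithm with success probability $2/3$ needs $\exp(\Omega(n^{1/3-\eps}))$ traces;
\item $\E[M^\alpha]<\infty$, and every algorithm with success probability $2/3$ needs $\exp(\Omega(n^{1/(1+\alpha)-\eps}))$ traces.
\end{enumerate}
\end{thm}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The commutative case is immediate, and the statement about oblivious channels is proved at the start of Section~\ref{sec:transfer}.
Fix a non-commutative channel satisfying~\eqref{eq:tail}.

We lay the input out on the real line, giving each letter a length proportional to its mean output length.
Let $m_0=\min(m_+,m_-)$ and $\ell_b=m_b/m_0\geq1$, and put $t_i(x)=\ell_{x_1}+\dots+\ell_{x_i}$.
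For $s=(s_1,\dots,s_k)\in\C^k$ define, with $i_0=0$,
\[
S_x(s)=\sum_{\substack{1\leq i_1<\dots<i_k\leq n\\ x_{i_1}=\dots=x_{i_k}=1}}\exp\Big(-\sum_{j=1}^k s_j\big(t_{i_j}(x)-t_{i_{j-1}}(x)\big)\Big).
\]
The parameters will lie in the discs
\[
\Omega_\gamma=\{s\in\C:|s-\gamma|\leq\gamma\}=\{s\in\C:|s|^2\leq2\gamma\Re s\}.
\]
These discs contain $0$, grow with $\gamma$, and satisfy $\Omega_\gamma+\Omega_{\gamma'}=\Omega_{\gamma+\gamma'}$.

The theorem follows from two lemmas.
The first says that the sums $S_x$ separate strings, and the second says that the channel preserves this separation.

\begin{lem}\label{lem:sep}
There is an absolute constant $C'$ such that for every fixed $\gamma\in(0,1/2]$ the following holds with some $E=O(\log^{C'}n)$.
For all distinct $x,x'\in\obits^n$ there are $1\leq k\leq E$ and $s\in\Omega_\gamma^k$ with $|S_x(s)-S_{x'}(s)|\geq e^{-E}$.
\end{lem}

\begin{lem}\label{lem:transfer}
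There is a constant $\gamma\in(0,1/2]$ such that, whenever $1\leq k\leq E$, $s\in\Omega_\gamma^k$, and $|S_x(s)-S_{x'}(s)|\geq e^{-E}$, we have $\Delta(x,x')\geq\exp(-O(E^3\log^4n))$.
\end{lem}

Together they give $\Delta(x,x')\geq\delta:=\exp(-O(\log^{3C'+4}n))$ for all distinct $x,x'$.
For each such pair, fix an event whose probabilities under $\Tr(x)$ and $\Tr(x')$ differ by at least $\delta$.
There are fewer than $4^n$ events.
By Hoeffding's inequality, $O(n/\delta^2)$ traces estimate all their probabilities to within $\delta/3$, except with probability $e^{-\Omega(n)}$.
The true input is then the only string whose probabilities are all within $\delta/3$ of the estimates, and we output it.

It remains to prove Lemma~\ref{lem:sep} (Section~\ref{sec:sep}) and Lemma~\ref{lem:transfer} (Section~\ref{sec:transfer}).

\section{Proof of Lemma~\ref{lem:sep}}\label{sec:sep}

We will use the Poisson inequality several times, much as Borwein and Erd\'elyi~\cite{BE97} use subharmonicity for Littlewood polynomials.

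\begin{lem}[{\cite[Chapter II]{Gar07}}]\label{lem:poisson}
Let $F$ be analytic with $|F|\leq B$ in an open disc or half-plane, and continuous up to the boundary except possibly at one point.
If $P$ is the harmonic measure seen from an interior point $s_0$, then $\int\log(B/|F|)\,dP\leq\log(B/|F(s_0)|)$.
For the right half-plane and $s_0=u+\ii v$, the density of $P$ at $\ii\theta$ is $u/(\pi(u^2+(\theta-v)^2))$.
\end{lem}

For a finite set $\Lambda\subset\R$ and $\sigma=(\sigma_1,\dots,\sigma_{k-1})\in\C^{k-1}$, where $k=k(\sigma)\geq1$, define the measure
\[
\pi_\sigma^\Lambda=\sum_{\substack{t_1<\dots<t_k\\ t_j\in\Lambda}}\exp\Big(-\sum_{j=1}^{k-1}\sigma_j(t_{j+1}-t_j)\Big)\,\delta_{t_k}.
\]
A \emph{$(K,\gamma,E)$-statistic} is a map $f:\Lambda\mapsto f^\Lambda=\sum_\sigma c_\sigma\pi_\sigma^\Lambda$ given by a finite sum in which $k(\sigma)\leq K$, all $\sigma_j\in\Omega_\gamma$, and $\sum_\sigma|c_\sigma|n^{k(\sigma)}\leq e^E$.
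It is \emph{real} if $f^\Lambda$ is always real.
Three properties are immediate.
First, $\|f^\Lambda\|\leq e^E$ when $|\Lambda|\leq n$.
Second, the restriction of $f^\Lambda$ to $(-\infty,d)$ depends only on $\Lambda\cap(-\infty,d)$.
Third, the real and imaginary parts of a $(K,\gamma,E)$-statistic are again $(K,\gamma,E)$-statistics, because $\Omega_\gamma$ is closed under conjugation.

We build new statistics by taking products.
For $p\in\{2,3,4\}$ and $v\in[p]$, let $\cT_{p,v}$ be the set of tuples in $\R^p$ whose maximum is first attained at index $v$.
For a measure $a$ and $\tau=(\tau_l)_{l\in[p]\setminus\{v\}}$, set
\[
a^{p,v,\tau}=\sum_{(t_1,\dots,t_p)\in\cT_{p,v}}a(t_1)\cdots a(t_p)\exp\Big(-\sum_{l\neq v}\tau_l(t_v-t_l)\Big)\,\delta_{t_v}.
\]

\begin{lem}\label{lem:product}
If $f$ is a $(K,\gamma,E)$-statistic and all $\tau_l\in\Omega_\gamma$, then $\Lambda\mapsto(f^\Lambda)^{p,v,\tau}$ is a $(4K,4\gamma,4E+12K)$-statistic.
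\end{lem}

The next lemma moves a difference between two measures to a lower frequency.
Write $\cI(\lambda)=\{\lambda+\ii\theta:|\theta|\leq25\lambda\}$.

\begin{lem}\label{lem:step}
There is an absolute constant $C_0$ with the following property.
Let $E\geq1$ and $0<e^{-E}\lambda\leq\lambda'\leq\lambda$.
Let $a,a'$ be finitely supported real measures that agree on $(-\infty,0)$ and have norm at most $e^E$.
Suppose that $|\int e^{-s_0t}\,d(a-a')|\geq e^{-E}$ for some $s_0\in\cI(\lambda)$.
Then there are $p,v,\tau$, with $\Re\tau_l=\lambda'$ and $|\Im\tau_l|\leq9\lambda$, and a point $s\in\cI(\lambda')$ such that
\[
\Big|\int e^{-st}\,d\big(a^{p,v,\tau}-a'^{\,p,v,\tau}\big)\Big|\geq e^{-C_0E}.
\]
\end{lem}

Both lemmas are proved in Section~\ref{sec:sepproofs}. We first deduce Lemma~\ref{lem:sep}.

Let $\Lambda=\{t_i(x):x_i=1\}$, and define $\Lambda'$ from $x'$ in the same way.
Let $i$ be the first index with $x_i\neq x_i'$.
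By symmetry assume $x_i=1$, and put $d=t_i(x)$.
Then $\Lambda$ and $\Lambda'$ agree below $d$, and $d\in\Lambda$.
Distinct points of either set are at distance at least $1$, and $\Lambda'$ has no point in $[d,d+1)$.
For a statistic $f$, put
\[
D_f(s)=\int e^{-s(t-d)}\,d\big(f^\Lambda-f^{\Lambda'}\big).
\]
We choose the parameters
\[
J=\lceil2\log_2\log_2n\rceil,\qquad\gamma_j=4^{j-J-1}\gamma,\qquad\lambda_0=(\gamma_0/41)^2,\qquad\lambda_{j+1}=\max(\lambda_j^{3/2},1/n).
\]
Then $1/\lambda_0=O(\log^8n)$, and $\lambda_J=1/n$ because $(3/2)^J\geq\log_2n$.
Let $E_j=(C_0+16)^jE_0$, where $E_0=C\lambda_0^{-1}\log n$ for a large constant $C$.
We claim that for each $j\leq J$,
\begin{equation}\label{eq:induction}
\text{some real $(4^j,\gamma_j,E_j)$-statistic $f$ and some $s\in\cI(\lambda_j)$ satisfy }|D_f(s)|\geq e^{-E_j}.
\end{equation}

For $j=0$, let $f^\Lambda$ be the counting measure of $\Lambda$.
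Then $|D_f|\leq2n$ on the right half-plane, and $|D_f(2)|\geq1-2\sum_{l\geq1}e^{-2l}\geq1/2$.
In the half-plane $\Re s>\lambda_0$, the segment $\cI(\lambda_0)$ has harmonic measure $\Omega(\lambda_0)$ seen from $2$.
Lemma~\ref{lem:poisson} gives a point of this segment where $\log(2n/|D_f|)=O(\lambda_0^{-1}\log n)$, as required.

Given~\eqref{eq:induction} for some $j<J$, translate $f^\Lambda$ and $f^{\Lambda'}$ by $-d$ and apply Lemma~\ref{lem:step} with $(E,\lambda,\lambda')=(E_j,\lambda_j,\lambda_{j+1})$.
This is allowed since $E_j\geq\log n$, and the product operation commutes with translation.
The resulting parameters lie in $\Omega_{\gamma_0}\subseteq\Omega_{\gamma_j}$, because
\[
|\tau_l|^2\leq82\lambda_j^2\leq82\lambda_0^{1/2}\lambda_{j+1}=2\gamma_0\Re\tau_l.
\]
By Lemma~\ref{lem:product} and $4^j\leq E_j$, the product is a $(4^{j+1},\gamma_{j+1},16E_j)$-statistic.
Its real or imaginary part satisfies $|D_f(s)|\geq e^{-C_0E_j}/2\geq e^{-E_{j+1}}$ at a point $s\in\cI(\lambda_{j+1})$.
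This proves the claim.

Now take $j=J$.
Since $\Re s=1/n$ and $d=O(n)$, we have $|e^{-sd}|=\Omega(1)$.
Also $s\in\Omega_{\gamma_J}$, because $|s|^2\leq626/n^2$ and $\gamma_J=\gamma/4$.
Finally,
\[
\int e^{-st}\,d\pi_\sigma^\Lambda=S_x(s,s+\sigma_1,\dots,s+\sigma_{k-1}),
\]
and all the arguments lie in $\Omega_\gamma$.
As $\sum|c_\sigma|\leq e^{E_J}$, one of these sums, with $k\leq4^J\leq E_J$, differs between $x$ and $x'$ by $\Omega(e^{-2E_J})$.
Lemma~\ref{lem:sep} follows with $E=3E_J$.

\subsection{Proofs of Lemmas~\ref{lem:product} and~\ref{lem:step}}\label{sec:sepproofs}

\begin{proof}[Proof of Lemma~\ref{lem:product}]
Expand the product multilinearly.
Each term is a sum over $p$ increasing chains in $\Lambda$, of lengths $k_1,\dots,k_p\leq K$.
Group the $p$-tuples of chains by their pattern, which lists the points of the union in increasing order and records the set of chains containing each point.
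There are at most $16^{4K}\leq e^{12K}$ patterns, and the pattern determines whether the last points of the chains form a tuple in $\cT_{p,v}$.

Fix a pattern for which they do, and consider a gap between consecutive points of the union.
Chain $l$ contributes to the decay rate on this gap either $0$ (if it has not started), one of its own parameters (if it spans the gap), or $\tau_l$ (if it has ended).
The total rate lies in $\Omega_{4\gamma}$ and depends only on the pattern.
So the pattern contributes a single $\pi_{\sigma'}^\Lambda$ with $k(\sigma')\leq k_1+\dots+k_p$.
Summing over patterns and terms gives the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Let $R$ be a large absolute constant and let $C_0=12R$.
Suppose that the conclusion fails.
Define $L>0$ by $(\lambda'L)^2=RE$, and let $w(t)=e^{-t^2/(2L^2)}$.
Put
\[
\widehat a(\theta)=\int w(t)e^{-\ii\theta t}\,da,\qquad\widehat a'(\theta)=\int w(t)e^{-\ii\theta t}\,da',\qquad F(s)=\int w(t)e^{-st}\,d(a-a').
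\]
Since $a-a'$ is supported on $[0,\infty)$, we have $|F|\leq2e^E$ on the right half-plane.
Below, $G,G_1,\dots,G_4$ are independent standard Gaussians.

\emph{Step 1: $\widehat a$ and $\widehat a'$ differ at most frequencies.}
Completing the square gives
\[
\E\big[F(s_0-G/L)\,\mathbf 1_{|G|\leq\lambda L/2}\big]=\int e^{-s_0t}\,\Pr\big[|G+t/L|\leq\lambda L/2\big]\,d(a-a').
\]
For $t\geq0$ we have $e^{-\lambda t}\Pr[|G+t/L|>\lambda L/2]\leq2e^{-\lambda^2L^2/32}$.
To see this, bound the probability when $t\leq\lambda L^2/4$, and the exponential otherwise.
So the right-hand side above is within $4e^{E-RE/32}\leq e^{-E}/2$ of $\int e^{-s_0t}\,d(a-a')$.
Hence $|F(s_1)|\geq e^{-E}/2$ for some $s_1$ with $\Re s_1\in[\lambda/2,3\lambda/2]$ and $|\Im s_1|\leq25\lambda$.

The harmonic measure seen from $s_1$ has density at least $1/(5000\lambda)$ at $\ii\theta$ for $|\theta|\leq3\lambda$.
By Lemma~\ref{lem:poisson}, $\int_{-3\lambda}^{3\lambda}\log(2e^E/|F(\ii\theta)|)\,d\theta\leq20000\lambda E$.
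Let $\eta=e^{-40000E}$.
By Markov's inequality, the set
\[
\cG=\{\theta\in[-3\lambda,3\lambda]:|\widehat a(\theta)-\widehat a'(\theta)|\geq\eta\}
\]
misses at most measure $\lambda/2$ of $[-3\lambda,3\lambda]$.
It is symmetric about $0$ because $a$ and $a'$ are real.

\emph{Step 2: their products agree.}
We show that for $p\in\{2,3,4\}$,
\begin{equation}\label{eq:products}
\Big|\prod_{l=1}^p\widehat a(\theta_l)-\prod_{l=1}^p\widehat a'(\theta_l)\Big|\leq e^{-RE}\qquad\text{if all $|\theta_l|\leq3\lambda$ and }\Big|\sum_l\theta_l\Big|\leq\lambda'.
\end{equation}
Expand each product as a sum over $(t_1,\dots,t_p)$ and split it according to the sets $\cT_{p,v}$.
For every real $\kappa$,
\[
w(t)=e^{\kappa^2L^2/2}\,\E\big[e^{\ii\kappa LG}e^{(\kappa+\ii G/L)t}\big].
\]
Apply this identity to $w(t_l)$ with the Gaussian $G_l$, taking $\kappa=\lambda'$ for $l\neq v$ and $\kappa=-p\lambda'$ for $l=v$.
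The part of the difference in~\eqref{eq:products} that comes from $\cT_{p,v}$ then has modulus at most
\[
e^{(p^2+p-1)RE/2}\;\E\,\Big|\int e^{-st}\,d\big(a^{p,v,\tau}-a'^{\,p,v,\tau}\big)\Big|,
\]
where
\[
\tau_l=\lambda'+\ii(G_l/L-\theta_l),\qquad s=\lambda'+\ii\sum_{l=1}^p(\theta_l-G_l/L).
\]
If all $|G_l|\leq6\lambda'L$, then $|\Im\tau_l|\leq9\lambda$ and $s\in\cI(\lambda')$, so the integral is at most $e^{-12RE}$ by assumption.
The complementary event has probability at most $8e^{-18RE}$.
On it the integral is at most $2e^{4E}$, since the two measures have norm at most $e^{4E}$ and agree on $(-\infty,0)$.
Summing over $v$, the left-hand side of~\eqref{eq:products} is at most $4e^{10RE}(e^{-12RE}+16e^{4E-18RE})\leq e^{-RE}$.

\emph{Step 3: the two steps are incompatible.}
Applying~\eqref{eq:products} to $(\theta,-\theta)$ shows that $|\widehat a|^2$ and $|\widehat a'|^2$ differ by at most $e^{-RE}$.
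On $\cG$ the larger modulus is at least $\eta/2$, so both are at least $\eta/3$.
On $\cG$ define $\varphi=\widehat a'/\widehat a$ and $u=\varphi/|\varphi|$, so that $u(-\theta)=\overline{u(\theta)}$.
Let $\eps_0=81\eta^{-4}e^{-RE}$.
By~\eqref{eq:products}, for $p\in\{2,3,4\}$ and $\theta_l\in\cG$ with $|\sum_l\theta_l|\leq\lambda'$,
\begin{equation}\label{eq:phases}
\Big|\prod_l\varphi(\theta_l)-1\Big|\leq\eps_0,\qquad\text{and hence}\qquad\Big|\prod_lu(\theta_l)-1\Big|\leq2\eps_0.
\end{equation}
In particular $||\varphi|-1|\leq\eps_0$ on $\cG$.

For each $y\in[-2\lambda,2\lambda]$, Step 1 provides $\xi_y\in[-\lambda,\lambda]$ with $\xi_y,\xi_y+y\in\cG$.
Put $\psi(y)=u(\xi_y+y)\overline{u(\xi_y)}$, so that $\psi(0)=1$.
If $|y-y'|\leq\lambda'$, then~\eqref{eq:phases} for $(\xi_y+y,-\xi_y,-\xi_{y'}-y',\xi_{y'})$ gives $|\psi(y)-\psi(y')|\leq2\eps_0$.
Any $y$ is reached from $0$ in at most $3e^E$ such moves, so $|\psi(y)-1|\leq6e^E\eps_0$.

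Finally, take $y\in\cG\cap[-2\lambda,2\lambda]$.
Then~\eqref{eq:phases} for $(\xi_y+y,-\xi_y,-y)$ gives $|\psi(y)-u(y)|\leq2\eps_0$.
Thus $|\varphi(y)-1|\leq9e^E\eps_0$, and $|\widehat a(y)-\widehat a'(y)|\leq9e^{2E}\eps_0$.
This is smaller than $\eta$ when $R$ is large, which contradicts $y\in\cG$.
\end{proof}

\section{Proof of Lemma~\ref{lem:transfer}}\label{sec:transfer}

The proof replaces generating functions by matrix products, on which the channel acts by substitution.
For $z=(z_0,\dots,z_N)$ and $b\in\obits$, let $X_b$ be the matrix indexed by $\{0,\dots,N\}$ with diagonal $z$, with $b$ in every entry just above the diagonal, and with zeros elsewhere.
For a word $y$ of length $m$, let $X(y)=X_{y_1}\cdots X_{y_m}$.
Then
\begin{equation}\label{eq:entry}
X(y)_{i,i+u}=\sum_{1\leq j_1<\dots<j_u\leq m}y_{j_1}\cdots y_{j_u}\,z_i^{j_1-1}z_{i+1}^{j_2-j_1-1}\cdots z_{i+u}^{m-j_u},
\end{equation}
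which is $z_i^m$ when $u=0$.
If all $|z_j|\leq1-\rho$, then
\begin{equation}\label{eq:entrybound}
|X(y)_{i,i+u}|\leq\binom mu(1-\rho)^{m-u}\leq\rho^{-u}.
\end{equation}
Let $A_b=\E[X(Y_b)]$.
Its $(i,i+u)$ entry is a power series $H_{b,u}(z_i,\dots,z_{i+u})$, and $H_{b,0}=g_b$.
By independence,
\begin{equation}\label{eq:hom}
\E[X(\Tr(x))]=A_{x_1}\cdots A_{x_n}.
\end{equation}

For any random word $Y$, the coefficients of the series $\E[X(Y)_{0,N}]$, $N\geq0$, are the numbers $\E[Y_{j_1}\cdots Y_{j_N}\mathbf 1_{|Y|=m}]$.
These determine the law of $Y$.
Therefore \emph{the channel is commutative if and only if $A_+A_-=A_-A_+$ for all $N$ and all $z$ in the open unit polydisc}.

This yields the last statement of Theorem~\ref{thm:main}.
Suppose the channel is oblivious and the laws of $Y_+$ and $Y_-$ differ, so that $g$ is not constant.
Take the least $N$ with $H_{+,N}\not\equiv H_{-,N}$, and note that $N\geq1$.
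Only the $(0,N)$ entry of $A_+-A_-$ is non-zero.
So the $(0,N)$ entry of $A_+A_--A_-A_+$ is $(H_{+,N}-H_{-,N})(g(z_N)-g(z_0))\not\equiv0$.

We return to a general non-commutative channel satisfying~\eqref{eq:tail}.
For $\zeta=(\zeta_0,\dots,\zeta_k)$ define, with $i_0=0$ and $i_{k+1}=n+1$,
\[
U_x(\zeta)=\sum_{\substack{1\leq i_1<\dots<i_k\leq n\\ x_{i_1}=\dots=x_{i_k}=1}}\ \prod_{j=0}^k\ \prod_{i_j<i<i_{j+1}}g_{x_i}(\zeta_j).
\]
Let $\cW_\rho=\{z\in\C:|z|\leq1,\ |z-1|\leq\rho\}$.
The next lemma shows that traces reveal $U_x$, and the one after it relates $U_x$ to $S_x$.

\begin{lem}\label{lem:U}
There are constants $\rho_0,C>0$ such that for all $k\geq1$, $\zeta\in\cW_{\rho_0/2}^{k+1}$, and $0<\rho\leq1/(Ck)$,
\[
|U_x(\zeta)-U_{x'}(\zeta)|\leq Cn^{k+1}\rho+2\rho^{-Ck^2}\Delta(x,x').
\]
\end{lem}

\begin{lem}\label{lem:changevar}
If $\gamma$ is small enough, then for every $s\in\Omega_\gamma$ there are $\zeta\in\cW_{\rho_0/2}$ and $\kappa\in\C$ with
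\[
e^{-s\ell_-}=g_-(\zeta),\qquad e^{-s\ell_+}=g_+(\zeta)+\kappa,\qquad|g_+(\zeta)|+2|\kappa|\leq1.
\]
\end{lem}

To deduce Lemma~\ref{lem:transfer}, let $\zeta_j,\kappa_j$ be given by Lemma~\ref{lem:changevar} for $s_j$.
In a term of $S_x(s)$, the selected positions contribute $e^{-\ell_+\sum_js_j}$.
Each position $i$ with $i_{j-1}<i<i_j$ contributes $g_-(\zeta_j)$ if $x_i=-1$, and $g_+(\zeta_j)+\kappa_j$ if $x_i=1$.
Multiply out, and regard the positions that contribute some $\kappa_j$ as selected too.
This gives
\[
S_x(s)=e^{-\ell_+\sum_js_j}\sum_{q\in\mathbb Z_{\geq0}^k}\kappa_1^{q_1}\cdots\kappa_k^{q_k}\,U_x(\zeta^{(q)}),
\]
where $\zeta^{(q)}$ lists each $\zeta_j$ exactly $q_j+1$ times and ends with $1$.
Since $|g_+(\zeta_j)|+2|\kappa_j|\leq1$, the same expansion with absolute values shows that
\[
\sum_q2^{\|q\|_1}\,\big|\kappa_1^{q_1}\cdots\kappa_k^{q_k}\,U_x(\zeta^{(q)})\big|\leq n^k.
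\]
Let $Q=\lceil2E\log_2n\rceil$.
At most $2^{k+Q}\leq4^Q$ vectors $q$ have $\|q\|_1\leq Q$, so
\[
e^{-E}\leq|S_x(s)-S_{x'}(s)|\leq2^{1-Q}n^k+4^Q\max_{\|q\|_1\leq Q}|U_x(\zeta^{(q)})-U_{x'}(\zeta^{(q)})|.
\]
The first term on the right is at most $e^{-E}/2$, so the maximum is at least $e^{-3Q}$.
Apply Lemma~\ref{lem:U} to the maximizer, with $k+\|q\|_1\leq2Q$ in place of $k$ and with $\rho=n^{-6Q}$.
We obtain $\Delta(x,x')\geq\exp(-O(Q^3\log n))$, which is Lemma~\ref{lem:transfer}.

\subsection{Proofs of Lemmas~\ref{lem:U} and~\ref{lem:changevar}}

Let $\cA_p$ be the set of power series $\sum_jc_jz^j$ in $p$ variables with $\sum_j|c_j|e^{c\sqrt{\|j\|_1}}<\infty$ for some $c>0$.
This set is closed under sums, products, and partial derivatives, and its members are smooth on the closed unit polydisc.
By~\eqref{eq:entry} and~\eqref{eq:tail}, $H_{b,u}\in\cA_{u+1}$.
The following lemma is where the square root in~\eqref{eq:tail} matters.
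The first half of its proof is a classical uniqueness argument, as in Carleson~\cite{Car52}.

\begin{lem}\label{lem:sublevel}
For every non-zero $F\in\cA_p$ there are $\rho_0,c,C>0$ such that, for all $\eta>0$, the set $\{z\in\cW_{\rho_0}^p:|F(z)|\leq\eta\}$ has volume at most $C\eta^c$.
\end{lem}

\begin{proof}
We first show that if all derivatives of $F\in\cA_p$ vanish at $\mathbf 1=(1,\dots,1)$, then $F\equiv0$.
Let $p=1$.
On the closed disc, $|F^{(q)}|\leq C\sup_jj^qe^{-c\sqrt j}\leq(Cq^2)^q$ for all $q\geq1$.
Taylor's formula then gives $|F(z)|\leq(Cq|1-z|)^q$.
Optimizing over $q$ yields $|F(z)|\leq C\exp(-c/|1-z|)$.
Hence $\int\log|F(e^{\ii\theta})|\,d\theta=-\infty$, and $F\equiv0$ by Lemma~\ref{lem:poisson}.
For $p>1$, apply the one-variable case to $z_1\mapsto\partial F(z_1,1,\dots,1)$ for every derivative $\partial$ in the other variables.
Then fix $z_1$ and use induction on $p$.

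So if $F$ is non-zero, there are $q\geq0$ and a unit vector $v\in\R^p$ such that the directional derivative $\partial_v^qF(\mathbf 1)$ is non-zero.
After multiplying $F$ by a constant, we may assume that $\Re\partial_v^qF\geq1$ on $\cW_{\rho_0}^p$ for some $\rho_0>0$.
If $q=0$ we are done.
Otherwise we use the standard fact that a real function $f$ with $f^{(q)}\geq1$ on an interval satisfies $|f|\leq\eta$ on a subset of length at most $C_q\eta^{1/q}$~\cite{CCW99}.
Every real line parallel to $v$ meets the convex set $\cW_{\rho_0}^p$ in an interval.
Apply the fact to $\Re F$ on each such line and integrate over the lines.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:U}]
\emph{Step 1: diagonalizing $A_-$.}
Let $d_j=g_-(z_j)$, and suppose that these numbers are distinct.
Define an upper triangular matrix $T$ with unit diagonal by
\[
T_{ij}=\frac1{d_j-d_i}\sum_{i<l\leq j}(A_-)_{il}T_{lj}\qquad(i<j).
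\]
Then $B_-:=T^{-1}A_-T$ is the diagonal matrix with entries $g_-(z_j)$.
The matrix $B_+:=T^{-1}A_+T$ is upper triangular with diagonal entries $g_+(z_j)$.
By the recursion, its $(i,i+u)$ entry is a function $\Psi_u(z_i,\dots,z_{i+u})$ that does not depend on $i$ or $N$.
Moreover, for a large enough integer $e(u)$,
\[
F_u=\Psi_u\cdot\prod_{0\leq i<j\leq u}(d_j-d_i)^{e(u)}
\]
is a polynomial in the entries of $A_+$ and $A_-$.
So $F_u\in\cA_{u+1}$, and $|\Psi_u|\geq c_u|F_u|$ on the unit polydisc for some $c_u>0$.

If $F_u\equiv0$ for all $u\geq1$, then $B_+$ is diagonal, and $A_+$ commutes with $A_-$ whenever the $d_j$ are distinct.
Such $z$ are dense because $g_-$ is not constant, so the channel would be commutative.
Hence there is a least $r\geq1$ with $F_r\not\equiv0$.
It depends only on the channel, and $\Psi_u=0$ for $1\leq u<r$.

\emph{Step 2: choosing the point $z$.}
Take $\rho_0$ small enough for Lemma~\ref{lem:sublevel} to apply to both $F_r$ and $g_-(z_1)-g_-(z_0)$.
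Let $N=kr$.
By the hypothesis on $\rho$, we may assume that $\rho\leq\min(1/4,\rho_0/6,1/(N+1))$.
Put $z^*_{jr}=\zeta_j$ for $0\leq j\leq k$, and $z^*_i=1$ for all other $i\leq N$.
Choose each $z_i$ independently and uniformly in the disc of radius $\rho$ about $(1-2\rho)z_i^*$.
Then $|z_i|\leq1-\rho$, $|z_i-z_i^*|\leq3\rho$, and $z_i\in\cW_{\rho_0}$.
By Lemma~\ref{lem:sublevel} and a union bound, the conditions
\begin{equation}\label{eq:good}
|d_i-d_j|\geq\eta\quad\text{for all }i<j,\qquad|\Psi_r(z_{i_0},\dots,z_{i_r})|\geq\eta\quad\text{for all }i_0<\dots<i_r
\end{equation}
fail with probability at most $C(N+1)^{r+1}\eta^c\rho^{-2(r+1)}$.
This is less than $1$ for $\eta=\rho^{C_1}$, where $C_1\geq1$ is a large constant.
Fix $z$ satisfying~\eqref{eq:good}.
Every sublist of $z$ satisfies~\eqref{eq:good} as well.

\emph{Step 3: what the traces reveal.}
Write $\Delta=\Delta(x,x')$.
By~\eqref{eq:entrybound}, $|(A_b)_{i,i+u}|\leq\eta^{-u}$.
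Induction on $u$ gives $|T_{i,i+u}|\leq(2/\eta^2)^u$.
Expanding $T^{-1}$ as a geometric series then gives $|(T^{-1})_{i,i+u}|\leq(4/\eta^2)^u\leq\eta^{-3u}$.
Since $(u+1)^2\leq\eta^{-u}$, it follows that the $(i,i+u)$ entry of $B_+$ has modulus at most $\eta^{-8u}$.
In the same way,~\eqref{eq:entrybound} and~\eqref{eq:hom} give
\begin{equation}\label{eq:corner}
\big|(B_{x_1}\cdots B_{x_n})_{0,N}-(B_{x'_1}\cdots B_{x'_n})_{0,N}\big|\leq2\Delta\,\eta^{-8N}.
\end{equation}
As $B_-$ is diagonal, a path from $0$ to $N$ in this product can advance only at positions where $x_i=1$.
Grouping paths by the indices they visit, we obtain
\begin{equation}\label{eq:chains}
(B_{x_1}\cdots B_{x_n})_{0,N}=\sum_{l\geq1}\ \sum_{0=j_0<\dots<j_l=N}\ \prod_{u=1}^l(B_+)_{j_{u-1},j_u}\cdot U_x(z_{j_0},\dots,z_{j_l}).
\end{equation}
There are at most $2^N$ terms.
Each coefficient has modulus at most $\eta^{-8N}$, and it vanishes unless all steps $j_u-j_{u-1}$ are at least $r$.
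All of this also holds for any sublist of $z$, with the same bounds.

\emph{Step 4: solving for $U_x$.}
Call a sequence $j_0<\dots<j_l$ in $\{0,\dots,N\}$ \emph{spread} if all its steps are at least $r$.
Let $D_l$ be the maximum of $|U_x-U_{x'}|$ at $(z_{j_0},z_{j_1},\dots)$ over spread sequences with at most $l$ steps.
With no steps, $U_x(z_j)=\E[z_j^{|\Tr(x)|}]$, so $D_0\leq2\Delta$.

Take a spread sequence with $l\geq1$ steps.
Insert exactly $r-1$ indices into each step, and apply~\eqref{eq:corner} and~\eqref{eq:chains} to the resulting sublist of $lr+1$ points.
Every non-zero term comes from a spread sequence with at most $l$ steps.
The only one with exactly $l$ steps is the given sequence, and by~\eqref{eq:good} its coefficient has modulus at least $\eta^l\geq\eta^N$.
Therefore
\[
D_l\leq\eta^{-N}\big(2\Delta\,\eta^{-8N}+2^N\eta^{-8N}D_{l-1}\big),
\]
and by induction $D_l\leq2\Delta\,\eta^{-10Nl}$.
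In particular, $|U_x-U_{x'}|\leq2\Delta\,\rho^{-10C_1rk^2}$ at $(z_0,z_r,\dots,z_{kr})$.

Finally, $U_x$ is a sum of at most $n^k$ products of at most $n$ factors $g_b$.
On the unit disc, $|g_b|\leq1$ and $|g_b'|\leq m_b$.
So moving from $(z_0,z_r,\dots,z_{kr})$ to $\zeta$ changes $U_x$ and $U_{x'}$ by $O(n^{k+1}\rho)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:changevar}]
Since $\E[M_b^2]<\infty$, we have $g_b(e^{-u})=1-m_bu+O(|u|^2)$ for $\Re u\geq0$.
Let
\[
\Phi(u)=u+\frac{g_-(e^{-u})-e^{-s\ell_-}}{m_-}.
\]
There is a constant $C_2$ such that $|\Phi(u)-s/m_0|\leq C_2|s|^2$ whenever $\Re u\geq0$ and $|u|\leq2|s|/m_0$.
If $2\gamma m_0C_2\leq1$, then $C_2|s|^2\leq\Re s/m_0$, so the closed disc of radius $C_2|s|^2$ about $s/m_0$ lies in this region.
The continuous map $\Phi$ sends this disc to itself, and by Brouwer's theorem it has a fixed point $u$.

Set $\zeta=e^{-u}$.
Then $g_-(\zeta)=e^{-s\ell_-}$, $|\zeta|\leq1$, and $|\zeta-1|\leq|u|\leq4\gamma/m_0$.
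Moreover,
\[
\kappa=e^{-s\ell_+}-g_+(\zeta)=m_+(u-s/m_0)+O(|s|^2)=O(\gamma\Re s).
\]
Hence $|g_+(\zeta)|+2|\kappa|\leq e^{-\Re s}+3|\kappa|\leq1-\Re s/2+O(\gamma\Re s)\leq1$ for small $\gamma$.
\end{proof}

\begin{rem}
Apart from finite variance,~\eqref{eq:tail} was used only to obtain~\eqref{eq:good}.
A direct computation gives
\[
\Psi_1=H_{+,1}-H_{-,1}\,\frac{g_+(z_1)-g_+(z_0)}{g_-(z_1)-g_-(z_0)}.
\]
Suppose that $m_+,m_->0$ and that the densities $\E[\sum_jY_{b,j}]/m_b$ differ for $b=\pm1$.
For an oblivious channel this means $\E[|\Rep|]\neq\E[|\Flip|]$.
Then near $(1,1)$ we have $|\Psi_1|\geq c$ and $|g_-(z_1)-g_-(z_0)|\geq c|z_1-z_0|$, so Step 2 works with $r=1$ and without Lemma~\ref{lem:sublevel}.
For such channels, the upper bound in Theorem~\ref{thm:main} needs only $\E[M_+^2],\E[M_-^2]<\infty$.
\end{rem}

\section{Proof of Theorem~\ref{thm:mean}}\label{sec:mean}

The offset of the $i$-th output word has generating function $g^{i-1}$ and is independent of that word.
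As in~\cite{CDRV22}, it follows that for $|z|<1$,
\begin{equation}\label{eq:mean}
\sum_{j\geq1}(\mu_{x,j}-\mu_{x',j})z^{j-1}=h(z)\sum_{i=1}^n(x_i-x_i')\,g(z)^{i-1}.
\end{equation}
All series converge absolutely, whatever the tail of $M$.
The proof in~\cite{CDRV22} evaluates this identity outside the unit disc, which requires exponential tails.
We stay inside the disc.

\begin{proof}[Proof of part (i)]
For $x\neq x'$, the right-hand side of~\eqref{eq:mean} is $2g(z)^dh(z)P(g(z))$, where $0\leq d<n$, the coefficients of $P$ lie in $\{-1,0,1\}$, and $P(0)\neq0$.
Let
\[
F(z)=(1-z)^4h(z)P(g(z)).
\]
We have $|h(z)|\leq1/(1-|z|)$ and $|P(g(z))|\leq1/(1-|g(z)|)$, and also $1-|g(z)|\geq\Pr[M>0](1-|z|)$.
On the disc $|z-1/2|\leq1/2$ we have $1-|z|\geq|1-z|^2/2$.
So $|F|\leq C$ on this disc, uniformly in $P$.

The power series $P$ with coefficients in $\{-1,0,1\}$ and $P(0)\neq0$ form a compact set under locally uniform convergence in the open unit disc.
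None of them gives $F\equiv0$, since $h\not\equiv0$ and $g$ is not constant.
Hence $\max_{|z-1/2|\leq1/4}|F(z)|\geq c$, uniformly in $P$.
Lemma~\ref{lem:poisson} now gives
\[
\int_{-\pi}^{\pi}\log\frac{C}{|F((1+e^{\ii\theta})/2)|}\,d\theta=O(1).
\]
Let $L=n^{1/(1+\alpha)}$.
The integrand is non-negative, so some $\theta\in[1/L,2/L]$ gives a point $z=(1+e^{\ii\theta})/2$ with $|h(z)P(g(z))|\geq|F(z)|\geq e^{-O(L)}$.
At this point $|1-z|=\Theta(1/L)$ and $1-\Re z=|1-z|^2$.

If $\alpha\leq1$, then $|1-z^M|\leq\min(2,M|1-z|)\leq2(M|1-z|)^\alpha$.
If $1<\alpha\leq2$, then
\[
|z^M-1-M(z-1)|\leq\min\big(2M|1-z|,\,M^2|1-z|^2\big)\leq2(M|1-z|)^\alpha.
\]
Taking expectations, in both cases $\Re g(z)\geq1-O(L^{-\alpha})$.
Thus $|g(z)|^d\geq e^{-O(nL^{-\alpha})}=e^{-O(L)}$, and~\eqref{eq:mean} has modulus at least $e^{-O(L)}$.

Since $1-|z|=\Omega(L^{-2})$, the terms of~\eqref{eq:mean} with $j>L^4$ contribute only $e^{-\Omega(L^2)}$.
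So $\mu_x$ and $\mu_{x'}$ differ by at least $\delta=e^{-O(L)}$ in one of their first $L^4$ coordinates.
With $O(n/\delta^2)$ traces, we can estimate all these coordinates to within $\delta/3$ with probability $1-e^{-\Omega(n)}$.
These estimates identify $x$.
\end{proof}

\begin{proof}[Proof of part (ii)]
We reduce to the lower bound of~\cite{DOS17,NP17}: for each fixed deletion probability $q\in(0,1)$, two distinct strings of length $n$ have mean traces at $\ell_1$-distance $\exp(-\Omega(n^{1/3}))$.
Apply~\eqref{eq:mean} to that channel, for which $h=1-q$ and $g(z)=q+(1-q)z$.
We obtain a non-zero polynomial $P_n$ of degree less than $n$, with coefficients in $\{-1,0,1\}$, such that $|P_n|\leq\exp(-\Omega(n^{1/3}))$ on the disc
\begin{equation}\label{eq:horodisc}
\{w:|w-q|\leq1-q\}=\Big\{w:|1-w|^2\leq\frac{1-q}{q}\,(1-|w|^2)\Big\}.
\end{equation}

Let $m<m+D$ be two values that $M$ takes with positive probability.
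For $|z|=1$ put $V=1-|g(z)|^2=\E[|z^M-g(z)|^2]$.
Both $z^m$ and $z^{m+D}$ are within $O(\sqrt V)$ of $g(z)$, so $|z^D-1|=O(\sqrt V)$.
Therefore
\[
|g(z)^D-1|\leq D|g(z)-z^m|+m|z^D-1|=O(\sqrt V).
\]
Since $V\leq1-|g(z)^D|^2$, the point $g(z)^D$ lies in~\eqref{eq:horodisc} if $q$ is a small enough constant.

Choose $x,x'$ with $\sum_i(x_i-x_i')w^{i-1}=2P_{\lfloor n/D\rfloor}(w^D)$.
As $\E[M]<\infty$, identity~\eqref{eq:mean} extends to $|z|=1$, where $|h|\leq\E[M]$.
So each coefficient in~\eqref{eq:mean} has modulus at most $\delta=\exp(-\Omega(n^{1/3}))$.
The coefficients with $j>N$ have total modulus at most $2\sum_{j>N}\Pr[|\Tr(x)|\geq j]=O(n^2/N)$.
Taking $N=\lceil\delta^{-1/2}\rceil$ completes the proof.
\end{proof}

\section{The Tail Conditions are Necessary}\label{sec:necessary}

We prove Theorem~\ref{thm:lower}.
When the tail of $M$ is slightly heavier than~\eqref{eq:tail} allows, the function $h$ can vanish to infinite order at $1$.
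Low frequencies are then lost inside each output word, while high frequencies are lost to the random lengths of the other words.

Fix $\omega\in(0,1)$ close to $1$, and consider the power series with real coefficients
\[
\phi(z)=\exp\big(-(1-z)^{-\omega}\big)=\sum_{j\geq0}c_jz^j.
\]

\begin{lem}\label{lem:flat}
We have $|\phi(e^{\ii\theta})|\leq\exp(-c|\theta|^{-\omega})$ for $0<|\theta|\leq\pi$, and $|c_j|\leq C\exp(-cj^{\omega/(1+\omega)})$.
\end{lem}

\begin{proof}
Choose $\theta_0\in(\pi/2,\pi)$ with $\omega\theta_0<\pi/2$.
On the sector $|\arg(1-z)|\leq\theta_0$, which contains the unit disc, we have $|\phi(z)|\leq\exp(-c|1-z|^{-\omega})$.
This gives the first bound.
For the second, apply Cauchy's formula on the boundary of the part of the sector where $|z|\leq2$.
The circular arc contributes $O(2^{-j})$.
On the two segments, a point at distance $t$ from $1$ has $|z|\geq e^{ct}$.
So they contribute at most $C\max_{t>0}\exp(-ct^{-\omega}-cjt)\leq C\exp(-cj^{\omega/(1+\omega)})$.
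\end{proof}

\subsection{A Channel Where Every Algorithm is Slow}

We define the law $p_j=\Pr[M=j+1]$, $j\geq0$, together with an exponent $a$.
\begin{enumerate}[(i)]
\item For part (i), choose $\beta'$ with $\beta<\beta'<\omega/(1+\omega)$. Let $p_j$ be proportional to $e^{-j^{\beta'}}$, and let $a=2$.
\item For part (ii) we may assume $\alpha<2$, since $\alpha=2$ follows from part (i). Choose $a\in(\alpha,2)$ close to $\alpha$, and let $p_j$ be proportional to $(1+j)^{-1-a}$.
\end{enumerate}
In each case $M$ satisfies the required moment condition.
Moreover, for $|\theta|\leq\pi$,
\begin{equation}\label{eq:decay}
1-|g(e^{\ii\theta})|^2\geq p_0\sum_{j\geq1}p_j(1-\cos j\theta)\geq c|\theta|^a.
\end{equation}
In case (i) the last inequality follows from the term $j=1$, and in case (ii) from the terms with $\pi/2\leq j|\theta|\leq3\pi/2$.

By Lemma~\ref{lem:flat}, there is a constant $\vartheta>0$ with $\vartheta|c_j|\leq p_j$ for all $j$.
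The channel samples $M=j+1$ and outputs $j+1$ independent bits.
All of them are uniform, except that on input $+1$ the last bit has mean $\vartheta c_j/p_j$.
This channel is oblivious, and $h=\vartheta\phi/2\not\equiv0$.

Let $x'=(-1,\dots,-1)$, and let $x$ differ from $x'$ only in the last position.
Conditioning on the lengths of the $n$ output words shows that, for every word $y$ of length $m\geq1$,
\[
\Pr[\Tr(x)=y]-\Pr[\Tr(x')=y]=2^{-m}y_me_m,\qquad\text{where}\quad\sum_me_mz^m=\vartheta z\,\phi(z)\,g(z)^{n-1}.
\]
Thus $\Delta(x,x')=\frac12\sum_m|e_m|$.
By Lemma~\ref{lem:flat} and~\eqref{eq:decay}, every $m$ satisfies
\[
|e_m|\leq\vartheta\sup_{0<|\theta|\leq\pi}\exp\big(-c|\theta|^{-\omega}-c(n-1)|\theta|^a\big)\leq\delta:=\exp\big(-\Omega(n^{\omega/(a+\omega)})\big).
\]
We also have $|e_m|\leq\Pr[|\Tr(x)|=m]$.
Fix $\alpha'\in(0,1]$ with $\E[M^{\alpha'}]<\infty$.
By Markov's inequality, $\sum_{m>N}|e_m|\leq n\E[M^{\alpha'}]N^{-\alpha'}$.
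Taking $N=\lceil\delta^{-1/2}\rceil$ gives
\[
\Delta(x,x')\leq\exp\big(-\Omega(n^{\omega/(a+\omega)})\big).
\]
An algorithm that succeeds with probability $2/3$ on both inputs needs at least $1/(3\Delta(x,x'))$ traces.
As $\omega\to1$, the exponent $\omega/(a+\omega)$ tends to $1/(1+a)$.
This equals $1/3$ in case (i), and it can be made arbitrarily close to $1/(1+\alpha)$ in case (ii).
Theorem~\ref{thm:lower} follows.

\section{Future Work}

Theorem~\ref{thm:main} leaves the optimal power of $\log n$ undetermined, as it is even for the deletion channel.
Its decoder searches over all strings, and it would be interesting to obtain quasipolynomial running time, as~\cite{OAI26b} does for deletions.
We do not know whether the bound of Theorem~\ref{thm:mean}(i) can be attained, by some algorithm, over all non-commutative channels with heavy tails.
Finally, over larger input alphabets one letter can imitate a word in the others, so pairwise non-commutativity is no longer enough for reconstruction.
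Finding the right criterion there is open.

\end{document}
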